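\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\underline{\textit{Step #1.}} \textit{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc Relaxation on the diffusive time scale\\ for large plane flows of the nonlinear BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
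\maketitle

\begin{abstract}
We study plane periodic flows of the nonlinear BGK equation with Knudsen number $\eps$.
We prove that the relative entropy decays like $\exp(-c\,\eps^2t)$, with $c>0$ independent of $\eps$.
The initial data may be arbitrarily large and discontinuous, and may contain vacuum.
No a priori bound on the density or the temperature is assumed.
The order $\eps^2$ is optimal, so the waiting time of the nonlinear equation is of exact order $\eps^{-2}$.
For data without vacuum we also show that the hypocoercivity index determines the short time decay of the entropy.
\end{abstract}

\centerline{Keywords: BGK equation, large data, waiting time, hypocoercivity (index)}
\centerline{MSC: 35Q20, 35B40, 82C40}

\section{Introduction}\label{sec:intro}

This paper is about the time that a gas needs to reach equilibrium when it starts far from it.
We work with plane flows of the nonlinear BGK equation \cite{BGK},
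\begin{equation}\label{BGK}
 \partial_tf+\eps\,v_1\partial_xf=M_f-f,\qquad x\in\T=\R/\mathbb Z,\quad v\in\R^n,
\end{equation}
where $M_f$ is the Maxwellian with the same local mass, momentum and energy as $f$.
The unit of time is the collision time.
The Knudsen number is $\eps=1/L\in(0,1]$, where $L$ is the length of the torus in mean free paths.

After linearization and modal decomposition, \eqref{BGK} takes the form $\mathbf x'=-(\eps A+C)\mathbf x$, with $A$ anti-Hermitian and $C\ge0$.
For finite systems of this form, Achleitner, Arnold and Carlen \cite{AAC} distinguish three phases in the decay of the propagator norm.
They prove that it starts like $1-c\,\eps^{2m}t^{2m+1}$, where $m$ is the \emph{hypocoercivity index}.
Their numerical examples then show a \emph{waiting time} $t_0\sim\eps^{-2}$ until the value $1/e$ is reached, and exponential decay at a rate of order $\eps^2$.
For the linearized BGK equation, a rate of this order is proved in \cite{AAC18}.

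Our aim is to establish this picture for the nonlinear equation and for large data.
The central estimate is
\begin{equation}\label{goal}
 H(t)\le C\,e^{-c\,\eps^2t}\,H(0),\qquad t\ge0,
\end{equation}
for the entropy $H$ relative to equilibrium, with $c,C>0$ \emph{independent of $\eps$}.
Linear theory does not reach this regime.
At times of order $\eps^{-1}$ a large solution is formally governed by the compressible Euler equations, with shocks and possibly with vacuum, and \eqref{goal} concerns the much longer time $\eps^{-2}$.
No $\eps$-independent bounds on the density or the temperature are available there.

Global solutions of the BGK equation were constructed by Perthame \cite{Pe} and by Perthame and Pulvirenti \cite{PP}.
Desvillettes \cite{De} studied their convergence to Maxwellians by compactness, which gives no rate.
The results with a rate that we know from the literature are of two kinds.
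The first kind is perturbative: the data are close to equilibrium in a Sobolev norm \cite{Yu,AAC18}, or have small relative entropy \cite{BKLY}.
For the Boltzmann equation, decay estimates uniform in the Knudsen number are proved in \cite{Gu06,Br} for perturbations of size $O(\eps)$.
The second kind is conditional on bounds that are assumed for all times.
Desvillettes and Villani \cite{DV}, see also \cite[Part III]{Vi}, assume smoothness and positivity.
Lee \cite{Le} has recently treated the BGK equation under the assumption of a bounded density, and macroscopic bounds are also assumed in \cite{CKS} for nonlinear Fokker--Planck equations.
To our knowledge, \eqref{goal} is the first unconditional decay estimate for large data with the correct dependence on the Knudsen number, for a nonlinear kinetic equation that conserves mass, momentum and energy.

Our proof compares the solution with free streaming during one transit time $\eps^{-1}$, as Haraux \cite{Ha} did for damped linear equations.
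Logarithms of Maxwellians belong to a finite-dimensional linear space.
Hence the Kalman condition behind the hypocoercivity index applies to $\log f$ without linearization, wherever the hydrodynamic fields are moderate.
The main work is to exclude that energy or entropy hides in the remaining set, for instance in thin layers of very fast or very cold gas.
For this we use an energy-weighted entropy and the interaction functional of Bony \cite{Bo} and Cercignani \cite{Ce}, see \cite{BCP} for the periodic case.
We apply that functional to nonlinear functions of $f$ which measure the deviation from equilibrium.

In \S\ref{sec:sol} and \S\ref{sec:ent} we fix the setting.
The Kalman condition is discussed in \S\ref{sec:index}.
The main result, Theorem~\ref{th:main}, is stated and proved in \S\ref{sec:main}, using five lemmas from Appendix~\ref{app}.
Two-sided bounds for the waiting time and for the short time decay follow in \S\ref{sec:wait}.

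\subsection{Solutions of the BGK equation}\label{sec:sol}

We write $v=(v_1,v_\perp)$ and $\jb v=(1+|v|^2)^{1/2}$, and $\B$ is the closed unit ball of $\R^n$.
We fix $q>n+2$ and denote by $\|g\|_q$ the essential supremum of $\jb v^q|g|$.
For $f\ge0$ with $\|f\|_q<\infty$ let
\[
 \rho=\int f\,dv,\quad \rho u=\int vf\,dv,\quad n\rho\theta=\int|v-u|^2f\,dv,\quad
 M=M_f=\frac{\rho\,e^{-|v-u|^2/2\theta}}{(2\pi\theta)^{n/2}}.
\]
We shall also use
\begin{equation}\label{wEN}
 w=(1+|u|^2+n\theta)^{1/2},\qquad E=\int\jb v^2f\,dv=\rho w^2,\qquad N=\rho\,\theta^{-n/2}w^q .
\end{equation}
Where $\rho=0$ we set $M=E=N=0$.
The difference $M-f$ is orthogonal to the space of collision invariants
\[
 \cP=\operatorname{span}\{1,v_1,\dots,v_n,|v|^2\}.
\]

\begin{defi}
A \emph{solution} of \eqref{BGK} is a measurable $f\ge0$ such that $\|f(t)\|_q$ is locally bounded on $[0,\infty)$ and, for each $t$ and almost all $(x,v)$,
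\begin{equation}\label{duhamel}
 f(t,x,v)=e^{-t}f_0(x-\eps tv_1,v)+\int_0^te^{-s}M(t-s,x-\eps sv_1,v)\,ds .
\end{equation}
We always impose the normalization $\iint(1,v,|v|^2)f_0\,dv\,dx=(1,0,n)$.
\end{defi}

One has $\|M_f\|_q\le C\|f\|_q$, see \cite{PP} or Lemma~\ref{lm:moments}. Hence
\begin{equation}\label{gronwall}
 \|f(t)\|_q\le e^{Ct}\|f_0\|_q .
\end{equation}
Solutions are absolutely continuous along almost every characteristic, so the chain rule applies, and they keep the normalization.
By \cite{PP}, a unique solution exists if $\|f_0\|_q<\infty$ and $f_0$ lies above a nonnegative, nonzero function of $v$.
Our estimates hold for every solution, with or without such a lower bound.

\subsection{Relative entropy and admissible data}\label{sec:ent}

Let $\mu_\vartheta$ be the centered Maxwellian with unit mass and temperature $\vartheta$.
The equilibrium is $\mu=\mu_1$. Put
\[
 h(g|\tilde g)=\int\Big(g\log\frac g{\tilde g}-g+\tilde g\Big)dv,\qquad H(t)=\int_\T h(f(t)|\mu)\,dx .
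\]
For every Maxwellian $\mu_*=\mu_*(v)$ we have $\log\mu_*\in\cP$, and therefore
\begin{equation}\label{pyth}
 h(f|\mu_*)=h(f|M)+h(M|\mu_*),\qquad \int_\T h(f(t)|\mu_*)\,dx=H(t)+h(\mu|\mu_*) .
\end{equation}
The local entropy dissipation satisfies
\begin{equation}\label{D}
 D:=\int(f-M)\log\frac fM\,dv\ \ge\ \max\Big\{h(f|M),\int\xi\,dv\Big\},\qquad \xi:=\frac{(M-f)^2}{M+f},
\end{equation}
and the H-theorem reads
\begin{equation}\label{Hthm}
 H(t')+\int_t^{t'}\!\!\int_\T D\,dx\,ds\le H(t),\qquad t\le t' .
\end{equation}
To justify \eqref{Hthm} for our solutions, note that for $a>0$ the time derivative of $\iint(f+a\mu)\log\frac{f+a\mu}{\mu}$ is $-\iint(f-M)\log\frac{f+a\mu}M$.
Since $(f-M)\log\frac{f+a\mu}M\ge-a\mu$, Fatou's lemma applies as $a\to0$.

\begin{defi}
Let $K\ge1$. An initial datum is \emph{$K$-admissible} if $H(0)\le K$ and
\begin{equation}\label{transv}
 \Big|\int v_\perp f_0\,dv_\perp\Big|\le K\int f_0\,dv_\perp\qquad\text{for almost all }(x,v_1).
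\end{equation}
\end{defi}

Condition \eqref{transv} is void for $n=1$.
It holds for all data that are even in $v_\perp$, and for all local Maxwellians with $|u_\perp|\le K$.
From now on, $c$ and $C$ denote positive constants that depend only on $n$, $q$ and $K$.

\section{Hypocoercivity index and the relaxation of nonlinear BGK flows}

\subsection{Hypocoercivity index}\label{sec:index}

The kernel of the linearized collision operator is $\cP$, and streaming acts on a Fourier mode as a multiple of $v_1$.
So the Kalman condition of \cite{AAC18,AAC} holds with index $m$ if
\begin{equation}\label{kalman}
 \psi,\ v_1\psi,\ \dots,\ v_1^m\psi\in\cP\quad\Longrightarrow\quad\psi=0 .
\end{equation}
The smallest such $m$ is
\[
 m=3\quad\text{for }n=1,\qquad m=2\quad\text{for }n\ge2 .
\]
This follows by comparing degrees, since $v_1^2\notin\cP$ for $n\ge2$. The choice $\psi=1$ shows minimality.

Let $\Pi$ be the orthogonal projection of $L^2(\B)$ onto $\cP$, and let $(U_t\varphi)(x,v)=\varphi(x-tv_1,v)$.
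We also regard $\cP$ as a space of $x$-independent functions on $\T\times\B$.
The next lemma is a version of the short time estimates in \cite{AAC,AAMN}.

\begin{lm}\label{lm:obs}
For $\varphi\in L^2(\T\times\B)$ and $0<\tau\le1$,
\[
 \int_0^\tau\|(1-\Pi)U_s\varphi\|_{L^2}^2\,ds\ge c\,\tau^{2m+1}\dist(\varphi,\cP)^2 .
\]
\end{lm}

\begin{proof}
All norms are $L^2$ norms. For $\psi\in L^2(\B)$ we have
\[
 \sum_{j=0}^m\|(1-\Pi)v_1^j\psi\|^2\ge c\|\psi\|^2 .
\]
On the finite-dimensional space $\cP$ this is \eqref{kalman}, and the general case follows because the term $j=0$ controls $\psi-\Pi\psi$.
Expand $e^{\pm isv_1}$ to order $m$ in $s$.
As $1,s,\dots,s^m$ are linearly independent in $L^2(0,1)$, there is $r_0\in(0,1]$ such that
\[
 \int_0^r\|(1-\Pi)e^{\pm isv_1}\psi\|^2ds\ge(2cr^{2m+1}-Cr^{2m+3})\|\psi\|^2\ge cr^{2m+1}\|\psi\|^2,\qquad r\le r_0 .
\]
By unitarity the same holds on every interval of length $r$.
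The contribution of a Fourier coefficient $\hat\varphi_k$ with $k\ne0$ is $(2\pi|k|)^{-1}$ times such an integral over $[0,2\pi|k|\tau]$.
This interval contains $|k|$ disjoint intervals of length $r_0\tau$, so the contribution is at least $c\tau^{2m+1}\|\hat\varphi_k\|^2$.
The mode $k=0$ contributes $\tau\|(1-\Pi)\hat\varphi_0\|^2$.
\end{proof}

\subsection{Entropy decay on the diffusive time scale}\label{sec:main}

\begin{thm}\label{th:main}
Let $n\ge1$, $q>n+2$ and $K\ge1$. There is $c=c(n,q,K)>0$ with the following property.
Let $\eps\in(0,1]$, let $f$ be a solution of \eqref{BGK} with $K$-admissible datum, and put $t_1=2\log_+\|f_0\|_q$. Then
\begin{equation}\label{main1}
 H(t+\eps^{-1})\le(1-c\,\eps)\,H(t)\qquad\text{for all }t\ge t_1 .
\end{equation}
Consequently,
\begin{equation}\label{main2}
 \tfrac12\|f(t)-\mu\|_{L^1}^2\le H(t)\le\exp\big(-c\,\eps^2(t-t_1-\eps^{-1})\big)\,H(0)\qquad\text{for all }t\ge0 .
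\end{equation}
\end{thm}

\begin{proof}
Estimate \eqref{main2} follows by iterating \eqref{main1}, together with the monotonicity of $H$ and Pinsker's inequality.
Lowering $q$ does not increase $t_1$, so we assume $q\le2n+2$.

Fix $t\ge t_1$ and rescale $[t,t+\eps^{-1}]$ to $[0,1]$.
With $L=1/\eps$, $T=\partial_t+v_1\partial_x$ and $\Omega=(0,1)\times\T$, we then have
\begin{equation}\label{rescaled}
 Tf=L(M-f),\qquad \delta:=L\big(H(0)-H(1)\big)\ge L^2\int_\Omega D .
\end{equation}
We must prove $H(0)\le C\delta$.
Since $H(0)\le K$, we may assume $\delta\le\delta_0$, where $\delta_0\le1$ will be chosen independently of $L$.
Lemmas~\ref{lm:crude} and~\ref{lm:transv} provide the pointwise bounds
\begin{equation}\label{crude}
 \|f\|_q+\|M\|_q\le\exp(CL^{2/3}),\qquad|u_\perp|\le K\qquad\text{on }\Omega .
\end{equation}
For large $L$ we shall use only the logarithm of the first bound.

\step{1}{A reference Maxwellian.}
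Let $\theta_0\in(0,1)$ solve $\frac n2(\theta_0-1-\log\theta_0)=K$.
Let $\cM$ be the set of Maxwellians with density in $[\frac12,2]$, mean velocity in $\B$ and temperature in $[\frac{\theta_0}2,2]$.
Fix $\gamma>0$ so small that the functions $\tilde\mu e^p$, with $\tilde\mu\in\cM$, $p\in\cP$ and $\max_\B|p|\le\gamma$, form a compact family $\cM'$ of Maxwellians.
Then fix $A>1$ such that all $\tilde\mu\in\cM'$ satisfy
\[
 2\tilde\mu\le\nu:=A\jb v^{-q}\ \text{ on }\R^n,\qquad\tilde\mu\ge1/A\ \text{ on }\B .
\]
On $\Omega\times\B$ define the truncated logarithm
\[
 \varphi=\log\big(\min\{A,\max\{f,1/A\}\}\big).
\]
Let $p_*$ be its orthogonal projection onto $\cP$ in $L^2(\Omega\times\B)$, and put $\mu_*=e^{p_*}$.

By Lemma~\ref{lm:compact}, if $\delta_0$ is small then $f$ is close to some $\mu_\vartheta$ with $\vartheta\in[\theta_0,1]$.
The truncated logarithm is bounded and Lipschitz, so $p_*$ is close to $\log\mu_\vartheta$.
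Thus we may assume that $\mu_*\in\cM$ and that
\[
 \alpha:=\sup_{0\le t\le1}\iint\jb v\,|f-\mu_*|\,dv\,dx\le1 .
\]
Moreover, we can make $\alpha$ as small as we wish by decreasing $\delta_0$, uniformly in $L$.

Put $h_*=h(f|\mu_*)$ and $X=\int_\T h_*(0,x)\,dx+\delta$. By \eqref{pyth} and \eqref{rescaled},
\begin{equation}\label{X}
 H(0)\le X\le C,\qquad\sup_t\int_\T h_*\,dx\le X,\qquad X\le\int_\Omega h_*+2\delta .
\end{equation}
It therefore suffices to show that $\int_\Omega h_*\le C\delta+X/2$.

\step{2}{The first interaction estimate.}
For $z\ge0$ let $\zeta(z)=(z-\mu_*)^2/(z+\nu)$. We claim that
\begin{equation}\label{zeta}
 \frac z8\,\one_{z>\nu}\le\zeta(z)\le|z-\mu_*|,\qquad
 \jb v^2\zeta(z)\le C\Big(z\log\frac z{\mu_*}-z+\mu_*\Big).
\end{equation}
The first two inequalities follow from $\nu\ge2\mu_*$.
For $z\le2\mu_*$ the last bracket is at least $(z-\mu_*)^2/(4\mu_*)$, and $\jb v^2\mu_*\le C\nu$.
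For $z>2\mu_*$ the bracket is at least $cz\log(z/\mu_*)$, while $\zeta(z)\le z\min\{1,z/\nu\}$.
If in addition $z\le\sqrt{\mu_*}$, then $\jb v^2z/\nu\le C$. Otherwise $\log(z/\mu_*)\ge c\jb v^2$.
This proves \eqref{zeta}.

We abbreviate $\zeta=\zeta(f)$. With $r=(f-\mu_*)/(f+\nu)\in[-1,1]$ we have
\[
 T\zeta=L(M-f)(2r-r^2),\qquad(M+f)r^2\le\zeta+8\zeta(M).
\]
Hence the Cauchy--Schwarz inequality, \eqref{D}, \eqref{zeta} and \eqref{pyth} give $\int\jb v|T\zeta|\,dv\le CL\sqrt{Dh_*}$. So
\begin{equation}\label{Tzeta}
 \int_\Omega\int\jb v\,|T\zeta|\,dv\le C\sqrt{\delta X}\le CX .
\end{equation}
Put $z_j=\int v_1^j\zeta\,dv$ and
\[
 I_1:=\iint(v_1-v_1')^2\,\zeta(t,x,v)\,\zeta(t,x,v')\,dv\,dv'=2(z_2z_0-z_1^2).
\]
We apply Lemma~\ref{lm:bony} to the balance laws $\partial_tz_j+\partial_xz_{j+1}=\int v_1^j\,T\zeta\,dv$, $j=0,1$.
At each time, $z_0$ and $z_1$ have $L^1$ norm at most $\alpha$, and $z_0,z_1,z_2$ have $L^1$ norm at most $CX$. Thus
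\begin{equation}\label{I1}
 \int_\Omega I_1\le C\alpha X .
\end{equation}

We record two elementary facts.
If $\zeta\ge c$ on a subset of $\B$ of measure at least $c$, then
\begin{equation}\label{spread}
 \int_\B(a-v_1)^2\zeta\,dv\ge c\jb a^2\quad\text{for all }a\in\R,\qquad\text{and so}\qquad I_1\ge c\int\jb{v_1}^2\zeta\,dv\ge c .
\end{equation}
This applies on the \emph{depleted} set $\Omega_d$, consisting of the points $(t,x)$ at which $f\le\mu_*/2$ on at least half of $\B$.
At all other points $f\ge1/(2A)$ on half of $\B$.
There $\rho\ge c$ and $\rho\theta\ge c\jb u^2$, so that
\begin{equation}\label{pressure}
 \rho\theta\ge cw^2\qquad\text{on }\Omega\setminus\Omega_d .
\end{equation}

\step{3}{The regular set.}
Let $\Omega_r$ be the set where $\rho>0$ and $\max_\B|\log M-p_*|\le\gamma$, and let $\Omega_s=\Omega\setminus\Omega_r$.
On $\Omega_r$ we have $M\in\cM'$.

We first bound the measure of $\Omega_s$.
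Each $p\in\cP$ satisfies $|p|\ge\frac12\max_\B|p|$ on a subset of $\B$ of measure at least $c$.
So at a point of $\Omega_s$ we have $|M-\mu_*|\ge2c_1$ on a subset of $\B$ of measure $2c_1$, for some constant $c_1>0$.
For each $v$ in this subset, either $|f-\mu_*|\ge c_1$, and then $\zeta\ge c$; or $f\le C$ and $|M-f|\ge c_1$, and then $\xi\ge c$.
By \eqref{spread} and \eqref{D} we obtain $I_1+D\ge c$ on $\Omega_s$. Therefore
\begin{equation}\label{sing}
 |\Omega_s|\le C(\delta+\alpha X).
\end{equation}

Next we compare $\varphi$ with free streaming.
We have $|T\varphi|\le AL|M-f|\one_{f\le A}\le CL(\sqrt\xi+\xi)$, and $\varphi$ is bounded.
Integration along a characteristic gives
\[
 |\varphi(t,x+tv_1,v)-\varphi(0,x,v)|^2\le C\Big(L\int_0^1\!\sqrt\xi\,ds\Big)^2+C\min\Big\{1,L\int_0^1\!\xi\,ds\Big\}^2\le CL^2\int_0^1\!\xi\,ds .
\]
Hence $\|\varphi(t)-U_t\varphi(0)\|_{L^2}^2\le C\delta$ for $0\le t\le1$.
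On $\Omega_r\times\B$ we have $1/A\le M\le A$, so $|\varphi-\log M|^2\le C\xi$.
Since $\log M\in\cP$, it follows that
\[
 \int_0^1\|(1-\Pi)U_t\varphi(0)\|_{L^2}^2\,dt\le C\delta+2\int_0^1\|(1-\Pi)\varphi(t)\|_{L^2}^2\,dt\le C(\delta+|\Omega_s|).
\]
By Lemma~\ref{lm:obs}, $\dist(\varphi(0),\cP)^2$ obeys the same bound.
So does $\|\varphi-p_*\|^2_{L^2(\Omega\times\B)}$, because $U_t$ fixes $\cP$ and $p_*$ is the best approximation.
On $\Omega_r$, \eqref{pyth} and the compactness of $\cM'$ give $h_*\le D+C\|\log M-p_*\|^2_{L^2(\B)}$.
Altogether,
\begin{equation}\label{reg}
 \int_{\Omega_r}h_*\le C(\delta+\alpha X).
\end{equation}

On $\Omega_s$ we use instead the following consequence of \eqref{pyth}:
\begin{equation}\label{hsing}
 h_*\le D+C(1+E)+\rho k,\qquad k:=\log_+\big(\max_vM/A\big).
\end{equation}
It remains to estimate the integrals of $E$ and $\rho k$ over $\Omega_s$.

\step{4}{Concentration of energy.}
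Let $\ell(z)=\log_+(z/\nu)$, $\Psi(z)=\int_0^z\ell$ and
\[
 J=\int\jb v^2(f-M)\,\ell(f)\,dv .
\]
The time derivative of $\iint\jb v^2\Psi(f)$ is $-L\int_\T J\,dx$.
By \eqref{crude} and \eqref{zeta} we have $0\le\Psi(f)\le f\ell(f)\le CL^{2/3}\zeta$.
Moreover $J\ge0$ on $\Omega_r$, because $M\le\nu$ there. Thus
\begin{equation}\label{J}
 \int_{\Omega_s}J\le\int_\Omega J\le CL^{-1/3}X .
\end{equation}
We claim that, at almost every point,
\begin{equation}\label{EJ}
 E\le J+C(1+I_1).
\end{equation}

Assume $\rho>0$ and put $\lambda=\log_+(N/A)$.
Lemma~\ref{lm:moments}(a) gives $\ell(M)\le\lambda+C$, and $M\ell(f)\le M\ell(M)+f$.
So $\int\jb v^2M\ell(f)\,dv\le(\lambda+C)E$.
For $s>0$ we have $\jb v^qf\le e^{-s}N$ on the set $\{\ell(f)<\lambda-s\}$.
By Lemma~\ref{lm:moments}(b), this set carries at most the fraction $Ce^{-2s/q}$ of $E$.
Integration in $s$ yields $\int\jb v^2f(\lambda-\ell(f))_+\,dv\le CE$.
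Hence, for some constant $C_0$,
\[
 J\ge\int\jb v^2f\,(\ell(f)-\lambda)_+\,dv-C_0E .
\]
Put $C_1=2(C_0+1)$.
If $\{\ell(f)>\lambda+C_1\}$ carries at least half of $E$, then $J\ge E$ and \eqref{EJ} holds.

In the opposite case we show $E\le C(1+I_1)$, which implies \eqref{EJ} since $J\ge-C_0E$.
We may assume $E\ge4\int\jb v^2\nu\,dv$. Then $N\ge c\|M\|_q\ge cE\ge c$.
The function $g=f\,\one_{\{0<\ell(f)\le\lambda+C_1\}}$ therefore satisfies
\[
 g\le8\zeta,\qquad\|g\|_q\le CN,\qquad\int\jb v^2g\,dv\ge E/4 .
\]
We apply Lemma~\ref{lm:moments}(c).
Outside $\Omega_d$ it gives $I_1\ge c\rho^2\theta\ge cE$, by \eqref{pressure}.
On $\Omega_d$ it gives $I_1\ge c\rho(1+u_1^2+\theta)\ge cE$, by \eqref{spread} and $|u_\perp|\le K$.
This proves \eqref{EJ}.

We now set $R:=E\,\one_{\Omega_s}+I_1+L^2D$. From \eqref{I1}, \eqref{sing}, \eqref{J} and \eqref{EJ},
\begin{equation}\label{R}
 \int_\Omega R\le C\delta+C(\alpha+L^{-1/3})X\le CX .
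\end{equation}

\step{5}{Concentration of entropy.}
Let $\ell_0(z)=\log_+(z/A)$ and $\eta=\int_0^f\ell_0$.
Since $A\ge\mu_*$, we have $\int\eta\,dv\le h_*$. The second interaction density is
\[
 I_2:=\int_{\R^n}\int_\B\frac{(v_1-v_1')^2}{\jb{v_1}^2}\,\eta(t,x,v)\,\zeta(t,x,v')\,dv'\,dv .
\]

\step{5a}{Pointwise bounds.}
We claim that
\begin{equation}\label{rhok}
 \rho k^2\min\{1,\theta\}\le CR,\qquad\rho k\le C(R+I_2).
\end{equation}
We have $k=0$ on $\Omega_r$, and $k\le CL^{2/3}$ everywhere by \eqref{crude}.
So both inequalities hold if $k\le6$, or if $D\ge c_0\rho$, where $c_0=c_0(n)>0$ is chosen next.

Assume $k>6$ and $D<c_0\rho$.
Where $f<M/2$ we have $\xi\ge M/6$.
Hence, for small $c_0$, we have $f\ge M/2$ on at least half of the ball $\{|v-u|^2\le\theta\}$.
On that half $f\ge\frac14\max_vM=\frac14Ae^k$, so that $\zeta\ge f/8$ and $\eta\ge f(\ell_0(f)-1)\ge kf/2$. It follows that
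\begin{equation}\label{core}
 I_1\ge c\rho^2\theta,\qquad\int\eta\,dv\ge c\rho k .
\end{equation}
From $k\le\log_+\rho+\frac n2\log_+(1/\theta)$ we get $k^2\le C(\rho+1/\theta)$.
So $\rho k^2\theta\le C(\rho^2\theta+\rho)\le CR$, which is the first claim.

On $\Omega_d$, the second claim follows from \eqref{spread} and \eqref{core}.
Outside $\Omega_d$ there is a subset of $\B$ of measure $|\B|/4$ on which $f\ge1/(2A)$ and $|v-u|\ge c$.
On this subset $\log(f/M)\ge c/\theta-k-C$.
Let $C_2$ be a large constant. If $1/\theta\ge C_2k$, we obtain $D\ge c/\theta$, and then
\[
 \rho k\le\rho^2\theta+k^2/\theta\le C(I_1+L^2D).
\]
If $1/\theta<C_2k$, then $\rho\theta=(2\pi)^{n/2}Ae^k\theta^{1+n/2}\ge ck$, and $\rho k\le C\rho^2\theta\le CI_1$.
This proves \eqref{rhok}.

\step{5b}{The second interaction estimate.}
Put $\phi_j=v_1^j\jb{v_1}^{-2}$, $y_j=\int\phi_j\eta\,dv$ and $\tilde z_j=\int_\B v_1^j\zeta\,dv$. Then
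\begin{equation}\label{I2split}
 I_2=(y_2\tilde z_0-y_1\tilde z_1)-(y_1\tilde z_1-y_0\tilde z_2),
\end{equation}
and for $j=0,1$,
\[
 \partial_ty_j+\partial_xy_{j+1}=r_j:=L\int(M-f)\,\ell_0(f)\,\phi_j\,dv .
\]
The functions $\phi_0,\phi_1$ are bounded by $1$ and are $1$-Lipschitz.
Replacing $\ell_0(f)$ by $\ell_0(M)$ changes $r_j$ by at most $LD$.
The function $\ell_0(M)=(k-|v-u|^2/2\theta)_+$ vanishes on $\Omega_r$.
On $\Omega_s$, conservation of mass allows us to subtract the constant $k\phi_j(u_1)$ from $\ell_0(M)\phi_j$, and
\[
 |\ell_0(M)\phi_j-k\phi_j(u_1)|\le\frac{|v-u|^2}{2\theta}+2k\min\{1,|v-u|\}.
\]
Using $\int(M-f)|v-u|^2dv=0$ and the Cauchy--Schwarz inequality, we find
\begin{align*}
 \int|M-f|\frac{|v-u|^2}{2\theta}\,dv&=\int(M-f)_+\frac{|v-u|^2}\theta\,dv\le C\sqrt{\rho D},\\
 \int|M-f|\min\{1,|v-u|\}\,dv&\le C\sqrt{\rho\min\{1,\theta\}D}.
\end{align*}
With \eqref{rhok} this gives $|r_j|\le LD+CL\sqrt{DR}\le CR$. Hence $\int_\Omega|r_j|\le CX$.

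At each time, the $y_j$ have $L^1$ norm at most $X$, and the $\tilde z_j$ have $L^1$ norm at most $\alpha$.
By \eqref{Tzeta} and \eqref{X}, the sources in the balance laws of $\tilde z_0$ and $\tilde z_1$ have $L^1(\Omega)$ norm at most $C\sqrt\delta$.
Lemma~\ref{lm:bony}, applied to both brackets in \eqref{I2split}, yields
\begin{equation}\label{I2}
 \int_\Omega I_2\le C(\alpha+\sqrt\delta)X .
\end{equation}

\step{6}{Conclusion.}
Combining \eqref{sing}--\eqref{hsing}, \eqref{R}, \eqref{rhok} and \eqref{I2}, we arrive at
\[
 \int_\Omega h_*\le C_3\delta+C_3\big(\alpha+\sqrt\delta+L^{-1/3}\big)X
\]
with $C_3=C_3(n,q,K)$. Fix $L_0\ge1$ with $C_3L_0^{-1/3}\le\frac14$.
For $L\ge L_0$ and small $\delta_0$, the right hand side is at most $C_3\delta+X/2$.
For $L\le L_0$, \eqref{crude} gives $E+\rho k\le C$.
Then \eqref{sing}--\eqref{hsing} yield $\int_\Omega h_*\le C(\delta+\alpha X)$, which is again at most $C\delta+X/2$ for small $\delta_0$.
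In both cases \eqref{X} gives $H(0)\le X\le C\delta$.
\end{proof}

\begin{ex}
Consider a gas that is released from a container into a vacuum, that is, $f_0=\beta^{-1}\one_{[0,\beta]}(x)\,\mu(v)$ with $\beta\in(0,1)$.
This situation is discussed in \cite[\S1]{AAC18} by means of the linearized equation.
Here $H(0)=\log(1/\beta)$, and \eqref{transv} holds by symmetry.
So every solution of the nonlinear equation with this datum satisfies
$\|f(t)-\mu\|_{L^1}\le C_\beta\,e^{-c_\beta t/L^2}$ for all lengths $L\ge1$.
\end{ex}

\begin{remark}
The constant $c$ in Theorem~\ref{th:main} is not explicit, because Lemma~\ref{lm:compact} is proved by compactness.
The restriction to one space variable is essential in Lemma~\ref{lm:bony}, which reflects that particles with different velocities $v_1$ must cross.
We do not know whether \eqref{goal} holds for flows that depend on two or three space variables.
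\end{remark}

\subsection{Short time decay and the waiting time $t_0$}\label{sec:wait}

Let $K>\max\{\|\mu\|_q,\,1/\min_\B\mu\}$.
Let $\cF_K$ be the set of solutions whose datum $f_0\ne\mu$ satisfies $\|f_0\|_q\le K$ and \eqref{transv}.
Let $\cF_K^+$ be the subset with $f_0\ge1/K$ on $\T\times\B$.
The nonlinear counterparts of the squared propagator norm and of the waiting time are
\[
 \Phi(t)=\sup_{\cF_K}\frac{H(t)}{H(0)},\qquad\Phi^+(t)=\sup_{\cF_K^+}\frac{H(t)}{H(0)},\qquad t_0=\inf\{t:\Phi(t)\le1/e\}.
\]

\begin{thm}\label{th:wait}
Let $m$ be the hypocoercivity index from \S\ref{sec:index}. For all $\eps\in(0,1]$:
\begin{itemize}
\item[(a)] $c\,\eps^{-2}\le t_0\le C\eps^{-2}$;
\item[(b)] $c\,\eps^{2m}t^{2m+1}\le1-\Phi^+(t)\le C\eps^{2m}t^{2m+1}$ for $0\le t\le1$.
\end{itemize}
In particular, the order $\eps^2$ of the rate in \eqref{main2} cannot be improved.
\end{thm}

\begin{proof}
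\underline{Upper bounds for $\Phi$ and $\Phi^+$:}
On $\cF_K$ we have $H(0)\le C$ and $t_1\le C$, so Theorem~\ref{th:main} gives $t_0\le C\eps^{-2}$.

Now let $f\in\cF_K^+$, $0<t\le1$ and $\Delta=H(0)-H(t)$.
Up to time $1$, \eqref{duhamel} and \eqref{gronwall} give $\|f\|_q\le C$ and $f\ge c$ on $\T\times\B$.
Hence $M$ stays in a compact family of Maxwellians. For $v\in\B$, the function $\varphi=\log f$ satisfies
\[
 |\varphi-\log M|^2+|(\partial_t+\eps v_1\partial_x)\varphi|^2\le C\xi .
\]
Consequently $\|\varphi(s)-U_{\eps s}\varphi(0)\|_{L^2}^2\le C\Delta$ for $s\le t$, and $\int_0^t\|(1-\Pi)U_{\eps s}\varphi(0)\|_{L^2}^2ds\le C\Delta$.
Lemma~\ref{lm:obs} with $\tau=\eps t$ gives
\[
 \dist(\varphi(0),\cP)^2\le CY,\qquad Y:=\eps^{-2m}t^{-2m-1}\Delta .
\]
Choose $s\le t$ with $\int_\T D(s,x)\,dx\le\Delta/t\le Y$. Then $\dist(\log M(s),\cP)^2\le CY$.
By averaging over $y\in\T$ we find a point $y$ such that $\mu_*=M(s,y,\cdot)$ satisfies $\|\log M(s)-\log\mu_*\|^2_{L^2(\T\times\B)}\le CY$.
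Now \eqref{pyth} yields $H(s)\le CY$. So $H(0)\le H(s)+\Delta\le CY$, which is the first inequality in (b).

\medskip\noindent
\underline{Lower bounds for $\Phi$ and $\Phi^+$:}
Let $\psi_0=p(v)\cos2\pi x$ with a radial $p\in\cP\setminus\{0\}$.
Let $f^a$ start from the local Maxwellian with the same hydrodynamic moments as $\mu(1+a\psi_0)$.
For small $a>0$ it belongs to $\cF_K^+$.
The map $f\mapsto M_f$ is smooth near $\mu$ in the norm $\|\cdot\|_q$.
By Gronwall's lemma, $(f^a(t)-\mu)/a\to\mu\psi(t)$ in this norm as $a\to0$, where
\[
 \partial_t\psi+\eps v_1\partial_x\psi=-(1-P)\psi,\qquad\psi(0)=\psi_0,
\]
and $P$ is the orthogonal projection of $L^2(\mu\,dv)$ onto $\cP$.
Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mu\,dv\,dx)$.
By Fatou's lemma, the entropy of $f^a(t)$ is at least $\frac{a^2}2\|\psi(t)\|^2+o(a^2)$, with equality at $t=0$. Hence
\[
 \Phi(t)\ge\Phi^+(t)\ge\frac{\|\psi(t)\|^2}{\|\psi_0\|^2},\qquad\|\psi_0\|^2-\|\psi(t)\|^2=2\int_0^t\|(1-P)\psi\|^2ds .
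\]

For (a), take $p=|v|^2-n-2$, so that $P(v_1p)=0$.
Then $\frac d{dt}(\psi,\psi_0)=\eps\,((1-P)\psi,v_1\partial_x\psi_0)$.
This gives $\|\psi(t)\|\ge(1-C\eps\sqrt t)\|\psi_0\|$, and so $t_0\ge c\eps^{-2}$.

For (b), take $p=1$. Since $v_1^j\in\cP$ for $j<m$, we have $\|(1-P)U_{\eps s}\psi_0\|\le C(\eps s)^m$.
By Duhamel's formula, $\|\psi(s)-U_{\eps s}\psi_0\|$ obeys the same bound for $s\le1$, and hence so does $\|(1-P)\psi(s)\|$.
Integrating its square gives the second inequality in (b).
\end{proof}

\appendix
\section{Auxiliary results to prove the entropy decay}\label{app}

We begin with a pointwise lemma.
Parts (a) and (b), taken with $g=f$, give the inequality $\|M_f\|_q\le C\|f\|_q$ of \cite{PP}.
We need a version that applies to parts of $f$.

\begin{lm}\label{lm:moments}
Let $f=f(v)\ge0$ with $0<\|f\|_q<\infty$, let $w,E,N$ be as in \eqref{wEN}, and let $0\le g\le f$.
\begin{itemize}
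\item[(a)] $\|M_f\|_q\le CN$.
\item[(b)] $\int\jb v^2g\,dv\le CE\,(\|g\|_q/N)^{2/q}$.
\item[(c)] If $\|g\|_q\le\Gamma N$ and $\int\jb v^2g\,dv\ge E/4$, then
\[
 \iint(v_1-v_1')^2g(v)g(v')\,dv\,dv'\ge c_\Gamma\rho^2\theta,\qquad\int\jb{v_1}^2g\,dv\ge c_\Gamma\rho(1+u_1^2+\theta).
\]
\end{itemize}
\end{lm}

\begin{proof}
Put $Y=1+|v-u|/\sqrt\theta$. Then $\jb v\le wY$, which gives (a).

Let $Z=wY/\jb v$. We have $\int\jb v^2fZ^2dv=w^2\int fY^2dv\le CE$.
On $\{Z\le r\}$ we have $\jb v^2g\le\|g\|_q\,r^{q-2}(wY)^{2-q}$.
Also $w^{2-q}\theta^{n/2}=E/N$. So for $r>0$ and $r'\ge1$,
\begin{equation}\label{tails}
 \int_{Z>r}\jb v^2g\,dv\le\frac{CE}{r^2},\qquad
 \int_{Z\le r,\ Y\ge r'}\jb v^2g\,dv\le CE\,\frac{\|g\|_q}N\,r^{q-2}(r')^{n+2-q}.
\end{equation}
The choice $r'=1$ and $r=(N/\|g\|_q)^{1/q}$ gives (b).

For (c), choose $r$ and then $r'$, depending on $\Gamma$, so that both integrals in \eqref{tails} are at most $E/16$.
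On the remaining set $G$ we have $w/r\le\jb v\le r'w$ and $|v-u|\le r'\sqrt\theta$.
Hence $\int_Gg\,dv\ge c_\Gamma\rho$, and $g\le C_\Gamma\rho\theta^{-n/2}$ on $G$.
The $v_1$-marginal of $g\one_G$ is thus bounded by $C_\Gamma\rho\theta^{-1/2}$.
This implies $\int_G(v_1-a)^2g\,dv\ge c_\Gamma\rho\theta$ for all $a\in\R$.
Both claims follow, if we also use $u_1^2\le2v_1^2+2(r')^2\theta$ on $G$.
\end{proof}

The next bound is uniform in time but deteriorates as $\eps\to0$.
The splitting into short and long flights in its proof is familiar from \cite{Gu10}.

\begin{lm}\label{lm:crude}
Let $n+2<q\le2n+2$, and let $f$ be a solution of \eqref{BGK} with $H(0)\le K$. Then
\[
 \|f(t)\|_q+\|M(t)\|_q\le\exp(C\eps^{-2/3})\big(1+e^{-t/2}\|f_0\|_q\big),\qquad t\ge0 .
\]
\end{lm}

\begin{proof}
Put $S=\eps^{-2/3}\ge1$. For $t\le2S$ the claim follows from \eqref{gronwall}.

\step{1}{A lower bound for the pressure.}
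We have
\begin{equation}\label{hM}
 h(M|\mu)=\rho\log\rho-\rho+1+\tfrac12\rho|u|^2+\tfrac n2\rho(\theta-1-\log\theta),
\end{equation}
and its integral over $\T$ is at most $K$.
So for a large constant $\Gamma$, the set $G_t\subset\T$ where $\Gamma^{-1}\le\rho,\theta\le\Gamma$ and $|u|\le\Gamma$ carries at least half of the mass.
Hence $|G_t|\ge1/(2\Gamma)$, and $M\ge ce^{-C|v|^2}$ on $G_t$.

Let $t\ge2S$, $x\in\T$ and $s\in[S,2S]$.
As $v_1$ runs through $[0,\sqrt S]$, the point $x-\eps sv_1$ covers $\T$, and $\eps s\le2$.
Thus the set $V$ of velocities with $v_1\in[0,\sqrt S]$, $|v_\perp|\le1$ and $x-\eps sv_1\in G_{t-s}$ has measure at least $c$.
On $V$ we have $M(t-s,x-\eps sv_1,v)\ge e^{-CS}$.
Moreover $\int_V|v-a|^2dv\ge c\jb a^2/S$ for all $a\in\R^n$.
Inserting this in \eqref{duhamel}, we find $\rho\ge e^{-CS}$ and $\rho\theta\ge e^{-CS}\jb u^2$. Therefore
\[
 \rho\theta\ge\kappa w^2\quad\text{for }t\ge2S,\qquad\kappa=e^{-CS}.
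\]
Since $w\ge1$ and $q-n\le n+2$, this implies
\begin{equation}\label{kappa}
 \theta^{-1/2}\le(N/\kappa)^{1/(n+2)},\qquad N\le\kappa^{-n/2}\rho^{1+n/2}w^{q-n}\le\kappa^{-n/2}E^{(n+2)/2}.
\end{equation}

\step{2}{Short and long flights.}
Move the origin of time to $2S$. The new initial datum has norm at most $e^{CS}\|f_0\|_q$.
Let $\bar N(t)$ be the essential supremum of $N(t,\cdot)$. It is locally bounded by Lemma~\ref{lm:moments}(b).
For $s_0\in(0,1)$ write $f=g_1+g_2$, where $g_2$ is the part of the integral in \eqref{duhamel} with $s>s_0$.

If $g_1$ carries at least half of $E$ at $(t,x)$, then Lemma~\ref{lm:moments}(a),(b) give
\begin{equation}\label{short}
 N\le C\|g_1\|_q\le e^{CS}e^{-t}\|f_0\|_q+C_4\int_0^{\min\{s_0,t\}}\bar N(t-s)\,ds ,
\end{equation}
where $C_4\ge1$ does not depend on $s_0$. We fix $s_0=1/(8C_4)$.

Otherwise $E\le2\int\jb v^2g_2\,dv$. To estimate this, we use
\[
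 \int\jb v^2M\,dv_\perp\le CE\,\theta^{-1/2}e^{-(v_1-u_1)^2/4\theta}
\]
and substitute $y=x-\eps sv_1$.
For each $y\in\T$, the corresponding values of $v_1$ form a lattice of mesh $1/(\eps s)$.
Comparing the sum over this lattice with an integral, we get
\[
 \int\jb v^2M(t-s,x-\eps sv_1,v)\,dv\le C\int_\T E\Big(1+\frac1{\eps s\sqrt\theta}\Big)(t-s,y)\,dy .
\]
Now use $\int_\T E\,dy=n+1$, $s>s_0$, both parts of \eqref{kappa}, and Jensen's inequality. This gives
\begin{equation}\label{long}
 N\le e^{CS}\Big(1+\int_0^te^{-s}\bar N(t-s)^{1/2}ds\Big)\le e^{CS}+\frac18\int_0^te^{-s}\bar N(t-s)\,ds .
\end{equation}

Let $\omega(t)=1+e^{-t/2}\|f_0\|_q$, so that $\omega(t-s)\le e^{s/2}\omega(t)$.
Let $W$ be the supremum of $\bar N/\omega$ over any bounded interval $[0,t']$.
By \eqref{short} and \eqref{long}, $W\le e^{CS}+W/2$. Hence $\bar N\le2e^{CS}\omega$.
The claim follows from Lemma~\ref{lm:moments}(a) and \eqref{duhamel}, since undoing the shift of time costs only a factor $e^S$.
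\end{proof}

\begin{lm}\label{lm:transv}
If \eqref{transv} holds, then $|u_\perp|\le K$ almost everywhere on $\{\rho>0\}$, at all times.
\end{lm}

\begin{proof}
For a unit vector $a\in\R^{n-1}$ let $G=\int(a\cdot v_\perp-K)f\,dv_\perp$. Then $G\le0$ at $t=0$.
The function $G$ satisfies \eqref{duhamel} with the gain term $(a\cdot u_\perp-K)\int M\,dv_\perp$.
The positive part of this term has the $v_1$-integral $(\int G\,dv_1)_+\le\int G_+\,dv_1$.
By Gronwall's lemma, $\iint G_+\,dv_1\,dx=0$ at all times.
So $\rho\,(a\cdot u_\perp-K)\le0$, and we let $a$ run through a countable dense set.
\end{proof}

The following compactness argument is in the spirit of \cite{De}.
It does not identify the temperature and does not control the entropy. That is the task of Steps 2--6 in the proof of Theorem~\ref{th:main}.

\begin{lm}\label{lm:compact}
For each $\alpha_0>0$ there is $\delta_0=\delta_0(\alpha_0,n,q,K)>0$ with the following property.
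If $L\ge1$, and a rescaled solution as in \eqref{rescaled} has $H(0)\le K$ and $\delta\le\delta_0$, then for some $\vartheta\in[\theta_0,1]$,
\[
 \sup_{0\le t\le1}\iint\jb v\,|f-\mu_\vartheta|\,dv\,dx\le\alpha_0 .
\]
\end{lm}

\begin{proof}
Take a sequence $f_j$ with $\delta_j\to0$ and arbitrary $L_j\ge1$.
It suffices to find a subsequence that converges in the stated sense to some $\mu_\vartheta$.

By \eqref{D}, $L_j\|M_j-f_j\|_{L^1}\le\sqrt{2\delta_j}$.
So $M_j-f_j\to0$ and $Tf_j\to0$ in $L^1(\Omega\times\R^n)$, and $f_j(t)-U_tf_j(0)\to0$ in $L^1$ uniformly in $t$.
By the entropy and energy bounds, we may assume that $f_j(0)$ converges weakly in $L^1$ to some $g$. Put $F(t)=U_tg$.
The averaging lemma \cite{GLPS} states that, for such a weakly convergent sequence and every bounded $\phi(v)$, the averages $\int\phi\,U_tf_j(0)\,dv$ converge strongly in $L^1(\Omega)$ to $\int\phi F\,dv$.
The same then holds for $\int\phi M_j\,dv$.

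Along a subsequence, $M_j(t,x,\cdot)$ therefore converges narrowly to $F(t,x,\cdot)$ for almost all $(t,x)$.
An absolutely continuous narrow limit of Maxwellians is zero or a Maxwellian, and the convergence then holds in $L^1(\R^n)$.
As the densities converge in $L^1(\Omega)$, we obtain $f_j\to F$ in $L^1(\Omega\times\R^n)$.
Since $U_t$ is an isometry, $f_j(t)\to F(t)$ in $L^1$ uniformly in $t$.
The energy bound allows us to insert the weight $\jb v$.

It remains to identify $F$.
The indicator function of $\{F>0\}$ does not depend on $v$ and is annihilated by $\partial_t+v_1\partial_x$ for almost all $v$.
So it is constant, and $F>0$ almost everywhere.
Thus $\log F$ is a quadratic polynomial in $v_1$.
For almost all $v_\perp$ and almost all values $b_1,\dots,b_4$ of $v_1$, its third divided difference gives
\[
 \sum_{i=1}^4\beta_i\,\phi_i(x-tb_i)=0\quad\text{a.e. in }\Omega,\qquad\phi_i=\log g(\cdot,b_i,v_\perp),\quad\beta_i\ne0 .
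\]
As in the proof of the Darmois--Skitovich theorem, we take finite differences in the directions $(1,b_i)$, $i=2,3,4$.
This gives $\Delta_a\Delta_{a'}\Delta_{a''}\phi_1=0$ for all small $a,a',a''$, where $\Delta_a\phi=\phi(\cdot+a)-\phi$.
Hence $\Delta_{a'}\Delta_{a''}\phi_1$ is constant.
But if a difference $\Delta_a\phi$ of a measurable function on $\T$ is constant, then it is zero, because $\phi$ and $\phi(\cdot+a)$ have the same distribution.
Using this twice, we see that $\phi_1$ is constant.

So $F$ is a Maxwellian that does not depend on $(t,x)$.
It has mass $1$, momentum $0$ and temperature $\vartheta\le1$.
Fatou's lemma gives $h(F|\mu)\le K$, and \eqref{hM} then shows $\vartheta\ge\theta_0$.
\end{proof}

Finally we state the interaction estimate of \cite{Bo,Ce,BCP} for two balance laws with sources.
We write $[a]$ for the essential supremum over $t$ of $\|a(t)\|_{L^1(\T)}$.

\begin{lm}\label{lm:bony}
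Let $a,\hat a,r,b,\hat b,s\in L^\infty(\Omega)$ satisfy $\partial_ta+\partial_x\hat a=r$ and $\partial_tb+\partial_x\hat b=s$. Then
\[
 \Big|\int_\Omega(\hat ab-a\hat b)\Big|\le[a][b]+[a]\int_\Omega(|\hat b|+|s|)+[b]\int_\Omega(|\hat a|+|r|).
\]
\end{lm}

\begin{proof}
By mollification we may assume that all functions are smooth in $x$.
Let $\chi$ be the periodic function with $\chi(x)=\frac12-x$ on $(0,1)$.
Its derivative is the Dirac mass at $0$ minus $1$. Hence
\begin{align*}
 \frac d{dt}\iint\chi(x-y)a(x)b(y)\,dx\,dy
 ={}&\int_\T(\hat ab-a\hat b)-\int_\T\hat a\int_\T b+\int_\T a\int_\T\hat b\\
 &+\iint\chi(x-y)\big(r(x)b(y)+a(x)s(y)\big)\,dx\,dy .
\end{align*}
Integrate over $(0,1)$ and use $|\chi|\le\frac12$.
\end{proof}

\end{document}
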